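\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bq}{\mathbb Q}
\newcommand{\br}{\mathbb R}
\newcommand{\bc}{\mathbb C}
\newcommand{\bh}{\mathbb H}
\newcommand{\bp}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{On ground fields of hyperbolic reflection groups\\ without the
arithmeticity assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Coxeter polytopes of finite volume in hyperbolic spaces of
dimension at least $4$ whose diagrams have no subdiagrams $A_3$, $B_3$, $H_3$.
They include all right-angled polytopes and all Coxeter polytopes without the
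angle $\pi/3$. Arithmeticity is not assumed.

We prove that the Gram matrices of all these polytopes are obtained from one
number field by repeated extraction of square roots. In particular, the odd
part of the degree of their ground fields is bounded, and only finitely many
ground fields of odd degree occur. In dimension $3$ the main theorem is false.
\end{abstract}

\section{Introduction}\label{sec:intro}

Ground fields of arithmetic hyperbolic reflection groups are finite in number
\cite{ABSW}, \cite{Nik2}. In dimensions $n\ge 4$, Nikulin \cite{Nik3},
\cite{Nik4} found explicit finite sets containing them. His method uses
arithmeticity twice: the Gram matrix consists of algebraic integers, and its
non-geometric Galois conjugates are semidefinite.

Much less is known without arithmeticity. There are infinitely many
commensurability classes of compact Coxeter polytopes in dimensions $4$ and
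$5$ \cite{BDR}, and in dimension $4$ the ground field need not be totally real
\cite{Kol}. Bogachev, Douba and Raimbault \cite{BDR} ask whether compact
Coxeter polytopes of a dimension $n\ge4$ have infinitely many ground fields.
They also point out the related question whether the dihedral angles can be
arbitrarily small.

Here we study these questions for Coxeter polytopes of finite volume, compact
or not, which satisfy the condition
\begin{equation}
\text{every connected elliptic subdiagram has at most two vertices.}
\tag{$*$}
\end{equation}
Equivalently, there are no subdiagrams $A_3$, $B_3$, $H_3$. The proof in
\cite{Nik4} reduces the arithmetic problem to the case where the vertices of a
narrow face satisfy this condition.

Our main result, Theorem \ref{thmain}, says that {\it there is one number field
$K$ such that all these polytopes, in all dimensions $n\ge4$, can be
constructed from $K$ by ruler and compass.} Thus quadratic extensions are the
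only possible source of infinitely many ground fields. Up to a bounded factor
in $m$, an angle $\pi/m$ can occur only if the regular $m$-gon is
constructible.

The proof starts from Nikulin's idea \cite{Nik1} of taking a facet farthest
from a given point. We take the farthest facet which is not yet known to be
constructible. It can have arbitrarily many edges, but all except a bounded
number of them are constructible. We then show that Galois conjugation does not
change its volume, and apply volume rigidity. This step is modelled on the
birationality theorem of Dunfield \cite{Dun}, who used the fact that the
variation of the volume of a representation depends only on boundary data. See
also the extensions of his theorem in \cite{KT} and \cite{AVP}.

We do not answer the questions of \cite{BDR} completely. The number of square
roots is not bounded here, so that the angles $\pi/2^a$, for example, are not
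excluded. Condition $(*)$ is needed to make the $3$-dimensional faces Coxeter
polyhedra. We do not compute $K$.

\section{Ground fields of hyperbolic reflection groups in dimensions $n\ge 4$}
\label{sec:main}

We realize $\bh^n$ as a sheet of the hyperboloid $x\cdot x=-1$ in $\br^{n,1}$.
All polytopes have finite volume. For a Coxeter polytope $\M$, let $P(\M)$ be
the set of outward unit normals to its facets. We call them {\it walls}, and
write $\M_\delta$ for the facet of the wall $\delta$. The {\it ground field}
of $\M$ is generated by the cyclic products of the entries of the Gram matrix
of $P(\M)$. It is the adjoint trace field of the reflection group.

We use the following standard facts \cite{Vin}. The product of two distinct
walls is either $0$ or at most $-1/2$. A set of $k$ walls has a positive
definite Gram matrix (is {\it elliptic}) if and only if their facets have a
common point in $\bh^n$. These facets then meet in a face of codimension $k$.
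Two walls forming an elliptic set are called {\it adjacent}. The walls of a
polytope of finite volume span the whole space. The link of an ideal vertex is
a compact Euclidean Coxeter polytope, so its angles are at least $\pi/6$.

\begin{lemma}\label{lemfacet}
If $\M$ satisfies $(*)$, then every facet $\M_e$ is a Coxeter polytope
satisfying $(*)$. If $\{e,\delta,\delta'\}$ is elliptic, the corresponding
dihedral angle of $\M_e$ equals the angle between $\M_\delta$ and
$\M_{\delta'}$.
\end{lemma}

\begin{proof}
The walls of $\M_e$ are the normalized projections to $e^\perp$ of the walls
adjacent to $e$. By $(*)$, the diagram of an elliptic set
$\{e,\delta,\delta'\}$ has at most one edge. If $e$ is orthogonal to $\delta$
and $\delta'$, projection does not change them. Otherwise one of them is
orthogonal both to $e$ and to the other, and the projections remain
orthogonal. Hence elliptic subdiagrams of $\M_e$ are elliptic subdiagrams of
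$\M$.
\end{proof}

A subfield $E\subset\bc$ is {\it quadratically closed} if it contains the
square roots of all its elements. The smallest such field containing a number
field $K$ is denoted by $K^{\rm q}$. Below, $E$ is always quadratically
closed, and $E_0=E\cap\br$.

\begin{definition}
An $E$-structure on a real space of signature $(n,1)$ is the $E_0$-span of an
orthonormal basis. A set of vectors is $E$-rational if it is contained in an
$E$-structure.
\end{definition}

\begin{lemma}\label{lemrat}
(a) A set spanning a non-degenerate subspace is $E$-rational if and only if
its Gram matrix has entries in $E$.

(b) Two $E$-structures coincide if their intersection spans a subspace of
codimension at most $1$.

(c) If an $E$-structure $\Lambda$ contains a unit vector $e$, then
$\Lambda\cap e^\perp$ is an $E$-structure on $e^\perp$. It contains the
normalized projections of the vectors of $\Lambda$, whenever these are
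defined.
\end{lemma}

\begin{proof}
Positive elements of $E_0$ are squares in $E_0$, so (a) and (c) follow by
orthogonalization. In (b), the case of codimension $0$ is clear. Let $U$ be a
hyperplane spanned by common vectors. If $U$ is non-degenerate, its unit
normal belongs to both structures. Otherwise write $U=U_1\oplus\br\nu$, where
$\nu$ is a common vector spanning the radical and $U_1$ is spanned by common
vectors. The unique isotropic $\nu'\in U_1^\perp$ with $\nu\cdot\nu'=1$
belongs to both structures. In either case they have a common basis.
\end{proof}

\begin{definition}
An edge of a Coxeter polyhedron in $\bh^3$ is $E$-rational if the walls
passing through at least one of its two ends, finite or ideal, form an
$E$-rational set.
\end{definition}

The next theorem takes the place of the arithmetic estimates of \cite{Nik4}.
Note that the total number of edges is not restricted.

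\begin{theorem}\label{thedges}
For every $N$ there is a number field $K_N$ with the following property. Let
$E\supset K_N$ be quadratically closed, and let $F\subset\bh^3$ be a Coxeter
polyhedron. Suppose that at most $N$ edges of $F$ are not $E$-rational, and
that the dihedral angles at these edges are at least $\pi/N$. Then $P(F)$ is
$E$-rational.
\end{theorem}

\begin{proof}
See Sect. \ref{sec:edges}.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{thmain}
There is a number field $K$ such that the Gram matrix of every hyperbolic
Coxeter polytope of finite volume and of dimension $n\ge4$ satisfying $(*)$
has all its entries in $K^{\rm q}$. In particular, the ground field of the
polytope is contained in $K^{\rm q}$.
\end{theorem}

\begin{proof}
Let $N_0$ be the largest number of unit vectors in $\br^4$ with pairwise
products at most $4/5$. Put
$$
m_0=25000,\qquad N=\max\{m_0,\,5N_0^2\}.
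$$
Let $K$ contain $K_N$ and all $\cos(\pi/m)$ with $m\le N$, and put
$E=K^{\rm q}$.

The {\it star} $\St(\delta)$ of a wall consists of $\delta$ and all walls
adjacent to it. We call $\delta$ {\it good} if $\St(\delta)$ is $E$-rational,
and {\it bad} otherwise. If $\delta$ and $\delta'$ are adjacent, then
$\St(\delta)\cap\St(\delta')$ contains $\delta$, $\delta'$ and the walls
bounding $\M_\delta\cap\M_{\delta'}$. These span $\br^{n,1}$. By Lemma
\ref{lemrat}(b),
\begin{equation}\label{union}
\begin{array}{c}
\text{if a set of good walls is connected by adjacency,}\\
\text{then the union of their stars is $E$-rational.}
\end{array}
\end{equation}
It is therefore enough to prove that all walls are good. A wall adjacent to
$e$ at the angle $\theta$ equals $\sin\theta\,\widetilde\delta-\cos\theta\,e$
with $\widetilde\delta\in P(\M_e)$. Hence
\begin{equation}\label{crit}
\begin{array}{c}
\text{$e$ is good if $P(\M_e)$ is $E$-rational}\\
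\text{and $e\cdot\delta\in E$ for all $\delta$ adjacent to $e$.}
\end{array}
\end{equation}

If $n\ge5$, then by Lemma \ref{lemfacet} every dihedral angle of $\M$ is also
a dihedral angle of one of its facets. So \eqref{crit} gives the theorem by
induction on $n$.

Let $n=4$, and suppose that there are bad walls. Fix an interior point $x$ of
$\M$, and put $s_\delta=-\delta\cdot x>0$. Let $e$ be a bad wall for which
$s_e$ is largest. We shall prove that $e$ is good.

\medskip

{\bf Step 1.} {\it At most $N_0$ bad walls are adjacent to $e$.}

The point $y=(x+s_ee)/\sqrt{1+s_e^2}$ lies in $\bh^4$. For a bad wall $\delta$
adjacent to $e$ we have $s_\delta\le s_e$ and $-1<\delta\cdot e\le0$. Thus
$t_\delta=-\delta\cdot y$ lies between $0$ and $2$. Write
$$
\delta=t_\delta y+\sqrt{1+t_\delta^2}\;v_\delta ,
$$
where $v_\delta$ is a unit vector of $y^\perp\cong\br^4$. For two such walls,
$\delta\cdot\delta'\le0$ gives $v_\delta\cdot v_{\delta'}\le4/5$. This proves
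the claim.

\medskip

{\bf Step 2.} Let $\alpha,\beta$ be adjacent walls whose angle is
$\theta<\pi/m_0$. Then $R=\M_\alpha\cap\M_\beta$ is a compact Coxeter polygon.
Its sides are cut out by exactly those walls which are orthogonal to both
$\alpha$ and $\beta$. We call them {\it side walls}. The walls different from
$\alpha$, $\beta$ and the side walls are called {\it roof walls}. We claim:

(i) {\it If $e$ is $\alpha$, $\beta$ or a side wall, then $\cos\theta\in E$.}

(ii) {\it If $e$ is a side wall and $e_-,e_+$ are the two neighbouring side
walls, then $\{\alpha,\beta,e_-,e,e_+\}$ is $E$-rational.}

First we locate the bad roof walls. Let $U$ be the plane spanned by $\alpha$
and $\beta$. The unit vectors $u\in U$ with $u\cdot\alpha\le0$ and
$u\cdot\beta\le0$ form an arc $A$ of length $\theta$. Let $\rho$ denote the
distance in the hyperbolic plane $\bh^4\cap U^\perp$, which contains $R$.
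Every point of $\M$ has the form
$$
y(q,u,r)=q\cosh r+u\sinh r,\qquad q\in R,\ u\in A,\ r\ge0 .
$$

The projection $w$ of a roof wall $\delta$ to $U$ is a positive multiple of
some $u_\delta\in A$. One of $w\cdot\alpha$, $w\cdot\beta$ is at most $-1/2$,
so
\begin{equation}\label{long}
|w|\sin\theta\ge 1/2 .
\end{equation}
Write $|w|=\cosh d$. Then $\sinh d\ge1/(3\theta)$. Since $\delta$ is
non-positive on $R$, we have $\delta=q_\delta\sinh d+u_\delta\cosh d$ for a
point $q_\delta\in\bh^4\cap U^\perp$. Therefore
\begin{equation}\label{roof}
-\delta\cdot y(q,u,r)=\sinh d\,\cosh r\,\cosh\rho(q,q_\delta)
-(u\cdot u_\delta)\cosh d\,\sinh r .
\end{equation}
If $y(q,u,r)\in\M_\delta$, then $\cosh\rho(q,q_\delta)<\coth d$. That is,
$\sinh\rho(q,q_\delta)<1/\sinh d$, and so
\begin{equation}\label{small}
\rho(q,q_\delta)<3\theta .
\end{equation}

Let $x=y(q_0,u_0,r_0)$. If $e$ is a side wall, let $h$ be the distance from
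$q_0$ to the line of its side. If $e$ is $\alpha$ or $\beta$, put $h=0$. In
both cases $s_e\le\cosh r_0\cosh h$. Put
$$
\varepsilon=1/20,\qquad h'=\max\{h,\varepsilon\},
$$
and let $B$ be the open disc with centre $q_0$ and radius $h'$. By the choice
of $m_0$, we have $3\theta<\varepsilon$ and $(1-9\theta)\cosh h'\ge1$.

If a roof wall $\delta$ is bad, then $s_\delta\le s_e$, and \eqref{roof} gives
$$
\sinh d\,\bigl(\cosh\rho(q_0,q_\delta)-1\bigr)\le\cosh h+1\le2\cosh h' .
$$
It follows that
$$
\cosh\rho(q_0,q_\delta)\le1+6\theta\cosh h'\le(1-3\theta)\cosh h'
\le\cosh(h'-3\theta).
$$
Together with \eqref{small}, this shows that {\it a roof wall whose facet
contains a point $y(q,u,r)$ with $q\notin B$ is good.}

Now let $C\subset R\setminus B$ be a closed segment of positive length. For
$(q,u)\in C\times A$, the ray $r\mapsto y(q,u,r)$ either tends to an ideal
vertex of $\M$, or leaves $\M$ at a point on the facet of a roof wall. The
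first case occurs for finitely many pairs. The other pairs form a connected
set. By \eqref{roof}, the exit point is a continuous function on this set, so
the preimages of the roof facets form a finite closed cover of it. Hence the
roof walls through the exit points are connected by adjacency. They are all
good. Their stars contain $\alpha$ and $\beta$ (take for $u$ the ends of $A$),
and every side wall whose side meets $C$. By \eqref{union},
\begin{equation}\label{segment}
\begin{array}{c}
\text{$\alpha$, $\beta$ and the side walls whose sides meet $C$}\\
\text{form an $E$-rational set.}
\end{array}
\end{equation}

If $h\ge\varepsilon$, we take for $C$ the side of $e$ and obtain both (i) and
(ii). So let $h<\varepsilon$. The area of a Coxeter polygon is at least
$\pi/42$, which exceeds the area of $B$. Thus some segment $C$ exists, and (i)
follows. In (ii) we can assume that the side of $e$ meets $B$.

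{\it The cosines of all angles of $R$ are in $E$.} The two angles on the side
of $e$ are dihedral angles of $\M$ with the wall $e$. They are either at least
$\pi/m_0$ or covered by (i). For a vertex outside the closure of $B$ we use
\eqref{segment}. Any other vertex is at distance at most $2\varepsilon$ from
the line of $e$. The projection of $e$ to the span of the two side walls at
this vertex is non-zero and has length at most $\cosh2\varepsilon$. As in
\eqref{long}, the sine of the angle is at least $1/(2\cosh2\varepsilon)$. So
the angle is at least $\pi/6$.

{\it At most three sides of $R$ meet $B$.} Suppose that four do. As in Step 1,
the unit directions from $q_0$ to their lines have pairwise products at most
$\tanh^2\varepsilon$. Hence the angles between consecutive directions are less
than $2\pi/3$. In the Klein model centred at $q_0$, the polygon $R$ then lies
in the disc of Euclidean radius $2\tanh\varepsilon<1/10$. This disc has
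hyperbolic area less than $\pi/42$, a contradiction.

Choose three sides which include all sides meeting $B$. Their walls divide the
cyclic sequence of side walls into three chains, and we count both end walls
in each chain. Any three side walls form a basis of $U^\perp$. A chain of two
walls is $E$-rational by the statement on angles. In a longer chain, any three
consecutive walls are $E$-rational by \eqref{segment}, so the chain is
$E$-rational in $U^\perp$ by Lemma \ref{lemrat}. In particular, the three
chosen walls have Gram matrix over $E$, and they lie in an $E$-structure on
$U^\perp$. This structure contains two walls of each chain. By Lemma
\ref{lemrat}(b), it contains all side walls. Since $\cos\theta\in E$, this
proves (ii).

\medskip

{\bf Step 3.} We apply Theorem \ref{thedges} to $F=\M_e$. A face of $F$ is
called good or bad according to the wall of $\M$ which cuts it out. An edge of
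$F$ is called {\it exceptional} if it lies on two bad faces, or if it has an
ideal end which lies on at least two bad faces. Two faces have at most one
common edge and two common vertices, and an ideal vertex has at most four
edges. By Step 1, there are at most $5N_0^2$ exceptional edges.

A non-exceptional edge lies on a good face, with a wall $\delta$. All walls
through an end of valence $3$ belong to $\St(\delta)$. An end of valence $4$
is ideal, so one of the two faces next to $\delta$ at this end is good. Its
star together with $\St(\delta)$ contains all four walls. By \eqref{union} and
Lemma \ref{lemrat}(c), the edge is $E$-rational.

An edge of $F$ with dihedral angle less than $\pi/m_0$ is $E$-rational by
Lemma \ref{lemfacet} and Step 2(ii). Thus Theorem \ref{thedges} applies, and
$P(\M_e)$ is $E$-rational.

Finally, $e\cdot\delta\in E$ for every $\delta$ adjacent to $e$, by the choice
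of $K$ or by Step 2(i). By \eqref{crit}, the wall $e$ is good. This
contradiction proves the theorem.
\end{proof}

\begin{corollary}\label{cor}
There are integers $d_0$ and $m_1$ such that the following holds for all
polytopes of Theorem \ref{thmain}.

(a) The degree of the ground field has the form $2^ad$, where $d$ divides
$d_0$.

(b) All subfields of odd degree of the ground fields lie in one number field.
In particular, only finitely many ground fields have odd degree.

(c) If $\pi/m$ is a dihedral angle, then $m$ is the product of a divisor of
$m_1$, a power of $2$, and distinct Fermat primes.
\end{corollary}

\begin{proof}
We can assume that $K$ is Galois over $\bq$. For a number field
$k\subset K^{\rm q}$, the degree $[k:k\cap K]=[kK:K]$ is a power of $2$. This
gives (a) with $d_0=[K:\bq]$, and it gives (b) with the field $K$.

In (c), let $p^j$ be an odd prime power dividing $m$. The $p^j$-th cyclotomic
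field is contained in $K^{\rm q}$, so its largest subfield of odd degree is
contained in $K$. The degree of this subfield is at least $p^{j-1}$. Unless
$j=1$ and $p$ is a Fermat prime, the subfield is different from $\bq$, and
then $p$ ramifies in $K$. This leaves finitely many $p^j$.
\end{proof}

The restriction $n\ge4$ is necessary. By Andreev's theorem, for every $m\ge3$
there is a cube in $\bh^3$ with the angles $\pi/m$, $\pi/4$, $\pi/4$ at three
pairwise skew edges and right angles at the other edges (a Lambert cube). It
satisfies $(*)$, and its ground field contains $\cos(2\pi/m)$.

\section{Coxeter polyhedra with few irrational edges and their fields}
\label{sec:edges}

This section contains the proof of Theorem \ref{thedges}.

\subsection{Some general results.}\label{subsec:general}

For $z_0,\dots,z_3\in\bp^1(\bc)=\partial\bh^3$, let $D(z_0,\dots,z_3)$ be the
signed volume of the ideal tetrahedron with these vertices. It is zero if two
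of them coincide. The function $D$ is bounded, alternating and
$SL_2(\bc)$-invariant. It satisfies the cocycle identity
$$
\sum_{j=0}^4(-1)^jD(z_0,\dots,\widehat{z_j},\dots,z_4)=0.
$$
We also apply $D$ to non-zero vectors of $\bc^2$.

Let $\Gamma\subset PSL_2(\bc)$ be a torsion-free lattice, and let
$\varphi:\Gamma\to PSL_2(\bc)$ be a representation. Its volume
$\vol(\varphi)$ is defined in \cite{Dun}, \cite{Fra}, and it can be computed
by straightening. Take a triangulation of $\bh^3/\Gamma$ with finite and ideal
vertices. Take a $\varphi$-equivariant map from the vertices of the lifted
triangulation to $\partial\bh^3$ which is injective on each tetrahedron. Then
$\vol(\varphi)$ is the sum of the values of $D$ over the oriented tetrahedra of
$\bh^3/\Gamma$. (The finite vertices are usually sent into $\bh^3$. The
version above follows by moving their images to infinity.)

\begin{theorem}\label{thrigid}
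(Gromov, Thurston and Goldman, see \cite{Dun}, for cocompact $\Gamma$;
Francaviglia \cite{Fra} otherwise.) If $\vol(\varphi)=\vol(\bh^3/\Gamma)$,
then $\varphi$ is conjugate in $PSL_2(\bc)$ to the inclusion of $\Gamma$.
\end{theorem}

Reflections act antiholomorphically on $\bp^1(\bc)$. In order to apply field
automorphisms to them, we double the variables. Put
$$
X=(\bc^2\setminus0)\times(\bc^2\setminus0),\qquad
G^+=SL_2(\bc)\times SL_2(\bc).
$$
Let $G=G^+\sqcup G^-$ be the group generated by $G^+$ and the interchange of
the two factors of $X$. The points $(u,\bar u)$, and the elements of $G$
preserving the set of such points, are called {\it real}. The real elements
form a double cover of the isometry group of $\bh^3$, and reflections lift to
$G^-$. We identify $\br^{3,1}$ with the Hermitian $2\times2$ matrices in the
usual way. Then the reflection in a unit vector with coordinates in $E_0$ lifts
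to an element with entries in $E_0(i)\subset E$.

A {\it cloud} is a non-empty finite family of points of $X$. For four clouds,
let $c(O_0,O_1,O_2,O_3)$ be the average of
$$
\tfrac12\bigl(D(u_0,u_1,u_2,u_3)-D(w_0,w_1,w_2,w_3)\bigr)
$$
over all choices of $(u_j,w_j)\in O_j$. This is again a bounded alternating
cocycle. It is invariant under $G^+$ and changes sign under $G^-$. In
particular, it vanishes on four clouds preserved by one element of $G^-$.

Let $T$ be a finite set, and let $\OO=(O_t)_{t\in T}$ be a family of clouds.
By a chain on $T$ we mean an oriented simplicial chain of the full simplex with
vertex set $T$. For a $2$-cycle $z=\sum n_{t_1t_2t_3}[t_1,t_2,t_3]$ on $T$, put
$$
V(z;\OO)=\sum n_{t_1t_2t_3}\,c(O_*,O_{t_1},O_{t_2},O_{t_3}).
$$
By the cocycle identity, this does not depend on the auxiliary cloud $O_*$. It
is additive in $z$. It does not change if one element of $G^+$ is applied to
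all clouds in the support of $z$.

\subsection{Varieties of pairs and the field $K_N$.}\label{subsec:field}

A {\it type} consists of the following data.

(1) A set $S$ with at most $2N$ elements, and positive integers
$n_s\le\max\{24,4N\}$ for $s\in S$.

(2) A family of at most $8N$ subsets $f\subset S$, called {\it faces}, and a
permutation $\pi_{f,s}$ of $\{1,\dots,n_s\}$ for each $s\in f$.

(3) A partition of $S$ into {\it blocks}.

There are finitely many types. To a type we attach a variety $Y$ over $\bq$. A
point of $Y$ consists of points $\xi_{s,j},\xi'_{s,j}\in X$ for $s\in S$ and
$1\le j\le n_s$, elements $r_f,r'_f\in G^-$ for the faces, and elements
$g_H\in G^+$ for the blocks $H$ with at least two elements. They must satisfy
\begin{equation}\label{eqfaces}
r_f\,\xi_{s,j}=\xi_{s,\pi_{f,s}(j)},\qquad
r'_f\,\xi'_{s,j}=\xi'_{s,\pi_{f,s}(j)}\qquad(s\in f),
\end{equation}
\begin{equation}\label{eqblocks}
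g_H\,\xi_{s,j}=\xi'_{s,j}\qquad(s\in H).
\end{equation}
For $s\ne t$, we also require that $\xi_{s,j}$ and $\xi_{t,l}$ have linearly
independent first components and linearly independent second components. We
require the same for $\xi'$. A point of $Y$ gives two families of clouds
indexed by $S$, which we denote by $\xi$ and $\xi'$.

\begin{definition}
Let $K_N$ be a number field which contains $\cos(\pi/m)$ for all $m\le N$, and
over which every irreducible component of $Y(\bc)$ is defined, for every type.
\end{definition}

\begin{lemma}\label{lemconst}
Let $z$ be a $2$-cycle on $S$ each of whose triangles is contained in a face or
in a block. Then the function
$$
\Psi=V(z;\xi')-V(z;\xi)
$$
is constant on every irreducible component of $Y(\bc)$.
\end{lemma}

\begin{proof}
We use the $1$-form $\omega(u_0,u_1,u_2)$ of the Appendix. It depends only on
the functions $\det(u_j,u_l)$. For three clouds, let $\Omega$ be the average of
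$$
\tfrac12\bigl(\omega(u_0,u_1,u_2)-\omega(w_0,w_1,w_2)\bigr).
$$
Near a given point of $Y$, take for $O_*$ one fixed point in general position.
This shows that $\Psi$ is continuous. Differentiate by \eqref{dD}. The terms
containing $O_*$ cancel because $\partial z=0$, and we obtain
$$
dV(z;\xi)=\pm\sum n_{t_1t_2t_3}\,\Omega(\xi_{t_1},\xi_{t_2},\xi_{t_3}).
$$
The same formula holds for $\xi'$.

Suppose that a triangle is contained in a face. By \eqref{eqfaces}, the
determinants of the first components equal the determinants of the second
components of the permuted points. So $\Omega$ vanishes on this triangle, both
for $\xi$ and for $\xi'$.

Suppose that a triangle is contained in a block. By \eqref{eqblocks}, all the
determinants are the same for $\xi$ and $\xi'$. So the two contributions to
$d\Psi$ cancel.

Thus $d\Psi=0$ on the smooth locus of an irreducible component. This locus is
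connected and dense in the component, and the lemma follows.
\end{proof}

\subsection{Clouds attached to a polyhedron.}\label{subsec:clouds}

Let $E$ and $F$ be as in Theorem \ref{thedges}, and let $\sigma$ be an
automorphism of $\bc$ which is the identity on $E$. It acts on $X$ and $G$
coordinatewise.

On every edge which is not $E$-rational, we insert a new point near each finite
end. The part of the edge which remains after removing the short segments at
its finite ends is called {\it marked}. Let $T$ consist of all vertices of $F$
and all new points. Let $S\subset T$ be the set of ends of the marked segments.
It consists of new points and ideal vertices, and $|S|\le2N$.

Remove the open marked segments from the $1$-skeleton of $F$, which includes
the ideal vertices. The components of the remaining graph divide $T$ into
{\it blocks}.

If a block $H$ is not a single ideal vertex, then {\it the walls through the
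points of $H$ form an $E$-rational set.} Indeed, the walls through a vertex
span a hyperplane. So, if the block contains $E$-rational edges, the claim
follows from Lemma \ref{lemrat}(b). Otherwise the block is a finite vertex with
three new points. The three angles at this vertex are at least $\pi/N$, and we
use Lemma \ref{lemrat}(a).

For $t\in T$, let $G_t\subset G$ be generated by the real lifts of the
reflections in the faces through $t$. We take for $O_t$ the $G_t$-orbit of a
real point $(u_t,\bar u_t)$. If $t\in\bh^3$, the group $G_t$ is finite. For a
new point, its order is at most $4N$. If $t$ is ideal, we choose $u_t$ to
represent $t\in\bp^1(\bc)$. Then $G_t\cap G^+$ multiplies $u_t$ by a group of
roots of unity of order at most $12$, so $|O_t|\le24$.

Let $H$ be a block which is not a single ideal vertex. There is a real
$h\in G^+$ which carries the walls through $H$ to vectors with coordinates in
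$E_0$. For $t\in H$ we choose $u_t$ so that $hO_t$ has coordinates in $E_0(i)$.
This is possible for ideal $t$ too, because $t$ is determined linearly by the
walls through it. Then $\sigma$ fixes $hO_t$ pointwise. Therefore
\begin{equation}\label{twist}
\sigma(\xi)=g_H\,\xi\quad\text{for }\xi\in O_t,\ t\in H,\qquad
\text{where } g_H=\sigma(h)^{-1}h\in G^+ .
\end{equation}
Since $E_0(i)$ is dense in $\bc$, we can also arrange that the clouds of
distinct points of $T$ have disjoint images in $\bp^1(\bc)$.

For a face $f$ of $F$, let $z_f$ be any $2$-chain on $T\cap f$ whose boundary
is the oriented boundary of $f$. Put $z=\sum_fz_f$. This is a cycle. For any
automorphism $\tau$ of $\bc$, put
$$
v(\tau)=V(z;\tau\OO),\qquad \OO=(O_t)_{t\in T}.
$$
This number does not depend on the choice of the $z_f$. Indeed, two choices
differ by a cycle on $T\cap f$. All clouds $\tau O_t$ with $t\in f$ are
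preserved by one element of $G^-$, and we can take one of them for $O_*$. Note
also that $v(\tau)$ is bounded independently of $\tau$.

\begin{lemma}\label{lemequal}
We have $v(\sigma)=v({\rm id})$.
\end{lemma}

\begin{proof}
If a face has no marked side, its points lie in one block. Otherwise its marked
sides separate its boundary into arcs, which may be single points. Each arc
lies in a block and has its ends in $S$. Cut off each arc by the chord joining
its ends. Choosing the $z_f$ accordingly, we get
$$
z=z_0+\sum_Hz_H ,
$$
where $z_H$ is a chain on the block $H$, and $z_0$ is a chain on $S$ each of
whose triangles lies in a face.

The blocks are disjoint, and $\sum_H\partial z_H=-\partial z_0$. Hence
$\partial z_H$ is a cycle on $S\cap H$. Choose a chain $y_H$ on $S\cap H$ with
$\partial y_H=\partial z_H$. Then
$$
z=z_S+\sum_H(z_H-y_H),\qquad z_S=z_0+\sum_Hy_H ,
$$
is a decomposition into cycles. The cycle $z_H-y_H$ is supported on $H$, and
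it is zero if $H$ is one point. Applying $\sigma^k$ to \eqref{twist}, we see
that $V(z_H-y_H;\sigma^k\OO)$ does not depend on $k$. Thus
\begin{equation}\label{difference}
v(\sigma^{k+1})-v(\sigma^k)=V(z_S;\sigma^{k+1}\OO)-V(z_S;\sigma^k\OO).
\end{equation}

Number the points of the clouds $O_s$, $s\in S$. For every face $f$ meeting
$S$, choose a real lift $r_f$ of its reflection. There are at most $8N$ such
faces. The intersections of the faces and blocks with $S$, with the
permutations induced by the $r_f$, define a type. The data
$$
\xi=\OO|_S,\quad \xi'=\sigma\OO|_S,\quad r_f,\quad r_f'=\sigma(r_f),\quad g_H
$$
give a point $p$ of the corresponding variety $Y$. The right hand side of
\eqref{difference} is $\Psi(\sigma^kp)$, where $\Psi$ is the function of Lemma
\ref{lemconst} for the cycle $z_S$.

Since $\sigma$ is the identity on $K_N$, it preserves every irreducible
component of $Y(\bc)$. So all points $\sigma^kp$ lie on one component, and
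\eqref{difference} does not depend on $k$. Thus the numbers $v(\sigma^k)$ form
a bounded arithmetic progression, which must be constant.
\end{proof}

\subsection{Volumes of conjugate representations.}\label{subsec:volume}

Let $W$ be the reflection group of $F$, and let $W^+\subset PSL_2(\bc)$ be its
orientation-preserving subgroup. Let $\Gamma\subset W^+$ be a torsion-free
normal subgroup of $W$ of finite index. An automorphism $\tau$ of $\bc$,
applied to matrix entries, gives a representation $\varphi_\tau$ of $W^+$.

\begin{lemma}\label{lemvolume}
We have $\vol(\varphi_\tau|_\Gamma)=[W:\Gamma]\,v(\tau)$.
\end{lemma}

\begin{proof}
Triangulate the faces of $F$ with the vertex set $T$, and use this
triangulation to define $z$. Take the cone over it from an interior point $*$
of $F$. Attach to $*$ a real cloud $O_*=\{\pm(u,\bar u)\}$ in general position.
Applying $W$, we obtain a triangulation of $\bh^3$. The stabilizer of $t\in T$
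in $W$ is generated by the reflections in the faces through $t$. Hence every
vertex $gt$, $g\in W$, has a well-defined cloud $\tau(gO_t)$.

Take one vertex in each $\Gamma$-orbit. Choose a point of its cloud, uniformly
and independently for different orbits, and send the vertex to the class in
$\bp^1(\bc)$ of the first component of this point. This extends to a
$\varphi_\tau|_\Gamma$-equivariant map. Indeed, finite vertices have trivial
stabilizers in $\Gamma$, and an ideal vertex $t$ is always sent to $\tau(t)$.
For every choice, the sum of the values of $D$ is
$\vol(\varphi_\tau|_\Gamma)$.

We average over the choices. The four vertices of a tetrahedron belong to
different $W$-orbits, so their images are independent. If $g\in W^+$, the copy
$gF$ contributes the sum over the tetrahedra of $F$ of the averages of
$D(u_0,\dots,u_3)$, taken over the $\tau$-conjugate clouds. If $g\notin W^+$,
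the two components are interchanged and the orientation is reversed. Then $gF$
contributes the sum of the averages of $-D(w_0,\dots,w_3)$. Each case occurs
for half of the cosets of $\Gamma$, and the formula follows.
\end{proof}

By Lemmas \ref{lemequal} and \ref{lemvolume},
$$
\vol(\varphi_\sigma|_\Gamma)=\vol(\varphi_{\rm id}|_\Gamma)
=\vol(\bh^3/\Gamma).
$$
By Theorem \ref{thrigid}, a conjugate $\varphi$ of $\varphi_\sigma$ is the
identity on $\Gamma$. For $g\in W^+$, the element $g^{-1}\varphi(g)$
centralizes the lattice $\Gamma$, so it is trivial. Therefore $\sigma$ fixes
the square of the trace of every element of $W^+$.

For the product of the reflections in two walls $\delta$ and $\delta'$, this
square is $4(\delta\cdot\delta')^2$. It is fixed by every automorphism of $\bc$
over $E$, so it belongs to $E$. Since $E$ is quadratically closed,
$\delta\cdot\delta'\in E$. By Lemma \ref{lemrat}(a), the set $P(F)$ is
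$E$-rational. Theorem \ref{thedges} is proved.

\section{Appendix: The differential of the volume of an ideal tetrahedron}
\label{appendix}

We record the classical formula used in Lemma \ref{lemconst}; compare
\cite{NZ}. For non-vanishing complex functions $a,b$, put
$$
\eta(a,b)=\log|a|\;d\arg b-\log|b|\;d\arg a .
$$
This $1$-form is skew-symmetric in $a,b$. It turns products in each argument
into sums, and it does not change when an argument changes sign. The volume of
an ideal tetrahedron with cross-ratio $\lambda$ is the Bloch--Wigner
dilogarithm of $\lambda$, whose differential is $\eta(\lambda,1-\lambda)$; see
\cite{Zag}.

For pairwise independent vectors $u_j\in\bc^2$, write $[jl]=\det(u_j,u_l)$, and
put
$$
\omega(u_0,u_1,u_2)=\eta([01],[12])+\eta([12],[02])+\eta([02],[01]).
$$
This expression is alternating in $u_0,u_1,u_2$. For four vectors, put
$$
a_1=[01][23],\qquad a_2=[02][13],\qquad a_3=[03][12].
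$$
Then $a_2=a_1+a_3$. For the cross-ratio $\lambda=a_3/a_2$ we have
$1-\lambda=a_1/a_2$, so
$$
\eta(\lambda,1-\lambda)=\eta(a_1,a_2)+\eta(a_2,a_3)+\eta(a_3,a_1).
$$
The right hand side expands into twelve terms, each of which involves three of
the four indices. Collecting them according to the omitted index gives
\begin{equation}\label{dD}
dD(u_0,u_1,u_2,u_3)=\pm\sum_{j=0}^3(-1)^j\,
\omega(u_0,\dots,\widehat{u_j},\dots,u_3),
\end{equation}
where the sign depends only on the orientation of $\bh^3$.

\end{document}
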